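\documentclass[aip,amsmath,amssymb,reprint]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PV}{\mathrm{PV}\!\!}

\begin{document}

\title{Escape kinetics under thermal and L\'evy noises: a uniform rate formula beyond the width ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weak Gaussian noise drives a particle out of a potential well at a rate controlled by the barrier height. Weak L\'evy noise does so at a rate controlled by the barrier width. We prove a single formula, containing both laws, for an overdamped particle in a smooth double-well potential under thermal noise of intensity $D$ and $\alpha$-stable noise of scale $\sigma$. The transition rate is the sum of the Kramers rate at the temperature $\Theta=D+\sigma^\alpha$ and the single-jump rate multiplied by an explicit first-order correction. The formula gives the well populations and the well-to-well passage time with relative error $O(\Theta^2)$. This error is uniform in the proportion of the two noises and in the stability index, up to and including $\alpha=2$. Passage to the barrier top obeys a different law, in which the Kramers rate is doubled and the width is shortened by an extrapolation length. For pure L\'evy noise with $1<\alpha<2$ this length is linear in $\sigma$, and we find it in closed form.
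\end{abstract}

\pacs{05.40.Fb, 05.10.Gg, 02.50.Ey}
\maketitle

\textbf{A particle can cross a potential barrier by climbing it in many small steps or by jumping over it. Each mechanism has a well-known weak noise theory. Simulations show that neither theory is sufficient when thermal and L\'evy noises act together. Here we show that the two rates add, and we calculate how the motion between long jumps modifies the jump rate. The result determines when the populations of the wells depend on widths, on heights, or on both. It also explains why rates measured at the barrier top need not reproduce these populations.}

\section{Introduction}

In the Kramers theory \cite{kramers,hanggi} a barrier of height $\Delta E$ is crossed at a rate proportional to $\exp(-\Delta E/D)$. Under weak $\alpha$-stable noise the rate is instead proportional to $(\sigma/\delta)^\alpha$, where $\delta$ is the distance from the minimum to the barrier top. This law was obtained by Ditlevsen \cite{ditlevsen} and proved by Imkeller and Pavlyukevich \cite{ip06,ip08}. Their theorems concern a fixed $\alpha<2$ and allow a Brownian component whose amplitude is proportional to $\sigma$. They give the leading term, with at best a relative error equal to an unspecified power of $\sigma$. Extensions to more general heavy-tailed systems \cite{hogele,wang} are also of leading order. The coefficient of the width law vanishes as $\alpha\to2$, see Ref.~\onlinecite{chechkin}, so the law cannot hold uniformly in $\alpha$.

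Capa{\l}a, Dybiec and Gudowska-Nowak \cite{capala} tested the resulting ``width ratio'' $P_2/P_1=(\delta_2/\delta_1)^\alpha$ for the populations of two wells. Their simulations show that it deteriorates when thermal noise is added or $\alpha$ approaches $2$. They also found that the ratio of populations can differ from the ratio of escape rates. They attributed these effects to the central part of the jump length distribution, without a formula for their size.

The competition of the two mechanisms was studied further by del Amo and Ditlevsen \cite{delamo}. For pure stable noise they located the crossover by equating the two asymptotic laws, and they observed numerically that two wells can be in different regimes. Other analytical results include residence times under pure L\'evy noise, in quadratures for the Cauchy case \cite{dubkov}, and exponential rates for non-Gaussian noises with finite cumulants \cite{baule}. To our knowledge, neither a rate formula valid throughout the crossover nor the next term of the width law for general $\alpha$ and general potentials has been established. We prove both.

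The model and the coefficients are defined in Section~\ref{sec:model}. Section~\ref{sec:results} states the results and discusses their consequences, and Section~\ref{sec:summary} summarizes them. The proofs are in the Appendices.

\section{Model\label{sec:model}}

We consider the Langevin equation
\begin{equation}
\frac{dx}{dt}=f(x)+\sigma\xi(t)+\sqrt{2D}\,\zeta(t),\qquad f=-V'.
\label{eq:langevin}
\end{equation}
Here $\zeta$ is the standard Gaussian white noise. The independent noise $\xi$ is the derivative of the stable motion $L(t)$ with $\EE e^{i\kappa L(t)}=e^{-t|\kappa|^\alpha}$. Either $\sigma$ or $D$ may vanish.

The potential is smooth and has exactly three critical points: minima at $x_1=-\delta_1<0$ and $x_2=\delta_2>0$, and a maximum at $0$ with $V(0)=0$. The depths are $\Delta E_i=-V(x_i)$. The curvatures $\omega_i=V''(x_i)$ and $\omega_b=-V''(0)$ are positive. For large $|x|$ we require $\mathrm{sgn}(x)V'(x)\geqslant|x|^{1+\gamma}$ with some $\gamma>0$, and $|V^{(n)}/V'|$ bounded for each $n\geqslant2$. Every polynomial double well with nondegenerate extrema qualifies after a shift, including the quartic potentials of Ref.~\onlinecite{capala}. The Lyapunov function $\ln(1+x^2)$ shows in the usual way that a stationary state exists and that the mean passage times below are finite.

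We study three quantities. The first is $\mathcal{P}=P_2/P_1$, where $P_1$ and $P_2$ are the stationary probabilities of $x<0$ and $x>0$. The other two are mean first passage times (MFPTs) from $x(0)=x_1$,
\begin{equation}
T_{w-b}=\EE\tau_0,\qquad T_{w-w}=\EE\tau_c,
\end{equation}
where $\tau_y=\inf\{t:x(t)\geqslant y\}$ and $c\in(0,x_2)$ is any fixed point inside the second well.

The total noise strength and the intensity of long jumps are
\begin{gather}
\Theta=D+\sigma^\alpha,\qquad \eps=C_\alpha\sigma^\alpha,\\
C_\alpha=\frac{\Gamma(\alpha)}{\pi}\sin\frac{\pi\alpha}{2}=\frac{2-\alpha}{2}\,[1+O(2-\alpha)].\nonumber
\end{gather}
The single-jump rate and the Kramers rate at temperature $\Theta$ are
\begin{equation}
J_i=\frac{\eps}{\delta_i^\alpha},\qquad K_i=\frac{\Theta}{Z_iZ_b}.
\label{eq:JK}
\end{equation}
Here $Z_1$ and $Z_2$ are the integrals of $e^{-V/\Theta}$ over $x<0$ and $x>0$, and $Z_b=\int_{x_1}^{x_2}e^{V/\Theta}dx$. By the Laplace method,
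\begin{equation}
K_i=\frac{\sqrt{\omega_i\omega_b}}{2\pi}\,e^{-\Delta E_i/\Theta}\,[1+O(\Theta)].
\end{equation}

The thermal correction to the jump rate will be given by
\begin{align}
a_i={}&\frac{\alpha(\alpha+1)}{2x_i^2}\left(\frac1{\omega_i}+\frac1{\omega_b}\right)\nonumber\\
&+\frac{\alpha}{2x_i}\left(\frac{V'''(x_i)}{\omega_i^2}+\frac{V'''(0)}{\omega_b^2}\right).
\label{eq:a}
\end{align}
To define the athermal correction, put $g(z)=\mathrm{sgn}(z)|z|^{-\alpha}$ and
\begin{equation}
s_i(x)=\frac1{f(x)}\left[\one_{x_1<x<x_2}-\frac{g(x-x_i)}{g(-x_i)}\right].
\label{eq:s}
\end{equation}
Let $r(x)=g(-x)-g(-x_i)$, with $i=1$ for $x<0$ and $i=2$ for $x>0$. Let $r_c(x)=[g(-x)-g(-x_1)]\one_{x<c}$. Then
\begin{equation}
b_i=C_\alpha\,\PV\int r s_i\,dx,\qquad b_c=C_\alpha\,\PV\int r_cs_1\,dx,
\label{eq:b}
\end{equation}
with principal values taken at $0$ and $x_i$. Appendix~\ref{app:frequent} shows that these coefficients are bounded and tend to $a_i$ and $a_1$, respectively, as $\alpha\to2$. We use these limits at $\alpha=2$.

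\section{Results\label{sec:results}}

Fix $\alpha_0>0$. The following statements hold as $\Theta\to0$, uniformly in $\alpha\in[\alpha_0,2]$, $\sigma\geqslant0$ and $D\geqslant0$. The constants in the error terms depend only on $V$, $\alpha_0$ and $c$. With
\begin{equation}
k_i=K_i+J_i\,(1+a_iD+b_i\sigma^\alpha),
\label{eq:rate}
\end{equation}
we have
\begin{align}
\mathcal{P}&=\frac{k_1}{k_2}\,[1+O(\Theta^2)],\label{eq:P}\\
T_{w-w}^{-1}&=[K_1+J_1(1+a_1D+b_c\sigma^\alpha)]\,[1+O(\Theta^2)],\label{eq:Tww}\\
T_{w-b}^{-1}&=(2K_1+J_1)\,[1+O(\Theta^{1/2})].\label{eq:Twb}
\end{align}
If $\eps\geqslant\Theta^3$, so that $K_1$ is negligible, the last formula sharpens to
\begin{equation}
T_{w-b}^{-1}=J_1\left[1+\frac{\alpha\ell}{\delta_1}+O(\Theta)\right].
\label{eq:Tell}
\end{equation}
The length $\ell=\EE\min(M,1)$ is defined through
\begin{equation}
M=\sup_{t\geqslant0}\int_0^te^{-\omega_bs}\,[\sigma\xi(s)+\sqrt{2D}\,\zeta(s)]\,ds,
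\label{eq:M}
\end{equation}
and it satisfies $\ell=O(\Theta^{1/2})$. Escape from the right well is described by reflecting $x\to-x$.

The proof rests on one estimate (Appendix~\ref{app:density}): between the minima the density and all its derivatives are $O(\eps+\Theta^3)$, even at the barrier top. The probability flux can therefore be expanded at $x=0$ without resolving a boundary layer.

\subsection{Escape induced by L\'evy noise}

For $D=0$ and fixed $\alpha<2$, Eq.~(\ref{eq:P}) becomes
\begin{equation}
\mathcal{P}=\left(\frac{\delta_2}{\delta_1}\right)^\alpha\left[1+(b_1-b_2)\sigma^\alpha+O(\sigma^{2\alpha})\right].
\label{eq:pure}
\end{equation}
The correction describes two-step escapes. A first jump displaces the particle and builds up the density $J_1s_1(x)$. While the particle slides, it crosses the barrier at a rate that differs by $\eps r(x)$ from the rate at the minimum. Thus $b_i$ depends on the whole force profile. Multiplying $V$ by a constant divides $b_i$ by the same constant, so the barrier height enters algebraically.

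Equation~(\ref{eq:pure}) can be checked against an exact solution. Take $\alpha=1$ and a general quartic well, $f=-\lambda x(x-x_1)(x-x_2)$. Partial fractions in Eq.~(\ref{eq:b}) give
\begin{equation}
b_1-b_2=\frac1{\pi\lambda}\left[\frac{\delta_2-\delta_1}{\delta_1^2\delta_2^2}+\frac{2\ln(\delta_2/\delta_1)}{\delta_1\delta_2(\delta_1+\delta_2)}\right].
\label{eq:cauchy}
\end{equation}
Now let $z_1,z_2,z_3$ be the roots of $f(z)=-i\sigma$, with $z_j\approx x_j+i\sigma/\omega_j$ for $j=1,2$. Put $G=(x-\bar z_3)/[(x-z_1)(x-z_2)]$. The density $p=\mathrm{Im}\,G/\pi$ carries the flux $\mathrm{Im}[(f+i\sigma)G]/\pi$, which vanishes. Hence the stationary density is $p\propto|(x-z_1)(x-z_2)|^{-2}$; the symmetric case is due to Sliusarenko \emph{et al.}\cite{sliusarenko} Integrating it over the two half-lines and expanding in $\sigma$ reproduces Eq.~(\ref{eq:cauchy}).

Equation~(\ref{eq:rate}) also resolves the limit $\alpha\to2$. There $J_i\approx(2-\alpha)\sigma^2/(2\delta_i^2)$, and the Kramers term takes over when
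\begin{equation}
2-\alpha\approx\frac{\sqrt{\omega_i\omega_b}\,\delta_i^2}{\pi\sigma^2}\,e^{-\Delta E_i/\sigma^2}.
\end{equation}
This justifies, at weak noise, the criterion of Ref.~\onlinecite{delamo}. It also gives the rate on both sides of the threshold and at the threshold itself.

\subsection{Competition of thermal and L\'evy noises}

Thermal noise acts in two ways. First, it spreads both the starting point of a jump and the point that the jump has to pass. This produces the term $a_iD$, which depends only on the shape of $V$ near $x_i$ and near $0$. For the symmetric quartic well, for example, $a_i=3\alpha(\alpha+2)/(16\Delta E)$.

Second, it opens the Kramers channel. With $E_*=\Theta\ln(1/\eps)$, Eq.~(\ref{eq:P}) gives
\begin{equation}
\Theta\ln\mathcal{P}=\min(\Delta E_2,E_*)-\min(\Delta E_1,E_*)+O(\Theta).
\end{equation}
Long jumps therefore cap every barrier at the height $E_*$. For $\Delta E_2<\Delta E_1$ there are three regimes,
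\begin{equation}
\mathcal{P}\simeq
\begin{cases}
(\delta_2/\delta_1)^\alpha, & E_*<\Delta E_2,\\
J_1/K_2, & \Delta E_2<E_*<\Delta E_1,\\
Z_2/Z_1, & \Delta E_1<E_*,
\end{cases}
\end{equation}
and Eq.~(\ref{eq:P}) connects them. In the middle regime the populations depend on the width of the deep well and on the depth of the shallow one.

At fixed $D$ and small $\sigma$, a further decrease of $\sigma$ raises $E_*$ and moves the system away from the width ratio. This is the trend reported in Ref.~\onlinecite{capala}. For $V=128x^4-64x^2+x$, $D=1$, $\sigma=0.1$ and $\alpha=1.5$, the leading terms are $J_{1,2}\approx0.018$, $K_1\approx0.008$ and $K_2\approx0.02$. These numbers place that simulation inside the crossover. They are only indicative, because we do not evaluate the error constants.

\subsection{Escape to the barrier top}

The ratio $\mathcal{R}=T_{w-w}/T_{w-b}$ equals $2$ for weak Gaussian noise \cite{hanggi} and is smaller in simulations with L\'evy noise \cite{dybiec,capala}. Equations~(\ref{eq:Tww}) and~(\ref{eq:Twb}) give
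\begin{equation}
\mathcal{R}=1+\frac{K_1}{K_1+J_1}+O(\Theta^{1/2}).
\end{equation}
Thus $\mathcal{R}-1$ measures the share of the Kramers channel in the total rate.

In Ref.~\onlinecite{capala} the populations are compared with the ratio $\mathcal{T}$ of forward and backward rates, both measured at the barrier top. We find
\begin{equation}
\mathcal{T}=\frac{2K_1+J_1}{2K_2+J_2}\,[1+O(\Theta^{1/2})].
\end{equation}
In the middle regime above, $\mathcal{T}/\mathcal{P}\to1/2$. The identification $\mathcal{T}=\mathcal{P}$ can therefore fail even for arbitrarily weak noise.

When jumps dominate, a particle that lands just short of the top may still touch it before sliding back. By Eq.~(\ref{eq:Tell}) this shortens the width by $\ell$, in analogy with the Milne extrapolation length. Consequently
\begin{align}
\mathcal{R}&=1+\alpha\ell/\delta_1+O(\Theta),\\
\mathcal{T}/\mathcal{P}&=1+\alpha\ell\,(\delta_1^{-1}-\delta_2^{-1})+O(\Theta).
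\end{align}
For $D=0$ and fixed $1<\alpha<2$,
\begin{equation}
\ell=\frac{\alpha\,\Gamma(1-1/\alpha)}{\pi(\alpha\omega_b)^{1/\alpha}}\,\sigma+O(\sigma^\alpha),
\label{eq:ell}
\end{equation}
whereas $\ell=O(\sigma^\alpha)$ for fixed $\alpha<1$. For $\alpha>1$ and $\delta_1\neq\delta_2$, the ratio $\mathcal{T}$ thus departs from the width ratio at order $\sigma$, while $\mathcal{P}$ does so only at order $\sigma^\alpha$.

\section{Summary and Conclusions\label{sec:summary}}

For weak noise, diffusive crossings and long jumps contribute additively to the transition rate, whatever their proportion. Equation~(\ref{eq:rate}) contains the Kramers law, the width law and the first correction to the latter. It predicts the populations with relative error $O(\Theta^2)$. Passage to the barrier top counts the Kramers channel twice and has a larger, boundary-layer correction.

The proofs require a smooth potential with nondegenerate extrema and a target $c$ short of the second minimum. They do not cover piecewise-linear wells or strong noise. It would be of interest to extend the formula to higher dimensions and to inertial dynamics, where heights and widths already compete at leading order \cite{underdamped}.

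\appendix

\section{Density between the minima\label{app:density}}

Below, $C$ denotes positive constants that are uniform in the noise parameters, $\|\cdot\|$ is the $L^2$ norm, and $\bar\eps=\eps+\Theta^3$. For $\alpha=2$ we may replace $(\sigma,D)$ by $(0,\Theta)$, so we assume $\alpha<2$. Note that $\eps/(2-\alpha)\leqslant C\Theta$.

\emph{Balance equation.} The generator is $\cL=f\partial_x+\cA$. The operator $\cA$ has the Fourier symbol $-D\kappa^2-\sigma^\alpha|\kappa|^\alpha$ and the jump kernel $\nu(z)=\alpha\eps|z|^{-1-\alpha}$. Integration by parts gives $\cA u=\cG u'$, where
\begin{equation}
\cG v(x)=Dv'(x)+\eps\,\PV\int v(y)g(y-x)\,dy.
\label{eq:G}
\end{equation}
Splitting the integral at $|y-x|=1$ gives, for any bounded interval $U$,
\begin{align}
\|\cG v\|_\infty&\leqslant C\Theta(\|v'\|_\infty+\|v\|_1),\label{eq:Ginf}\\
\textstyle\int_U|\cG v|&\leqslant C\Theta(\|v'\|_1+\|v\|_1).\label{eq:G1}
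\end{align}
At a fixed distance from the support of $v$, all derivatives of $\cG v$ are $O(\eps\|v\|_1)$.

We treat two problems together.
\begin{itemize}
\item In the \emph{stationary problem}, $\mu$ is a stationary distribution, $k=0$ and $I=(x_1,x_2)$.
\item In the \emph{passage problem}, $k=1/T_{w-w}$ and $\mu(dx)$ is $k$ times the mean time spent in $dx$ before $\tau_c$. Here we set $I=(x_1,c)$, $P_1=1$ and $P_2=0$, and we replace $r$ by $r_c$ and $b_1$ by $b_c$.
\end{itemize}
Write $\langle\cdot\rangle$ for the average over $\mu$. Let $v$ be integrable, with $v$, $v'$ and $fv$ bounded and continuous. Dynkin's formula for a primitive of $v$ reads
\begin{equation}
\langle fv+\cG v\rangle=k\,\EE\int_{x_1}^{x(\tau_c)}v\,dy,
\label{eq:balance}
\end{equation}
where the right side is zero in the stationary problem. Both Eq.~(\ref{eq:P}) and Eq.~(\ref{eq:Tww}) follow from
\begin{equation}
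k=P_1k_1-P_2k_2+O(\Theta^2)\,(P_1k_1+P_2k_2),
\label{eq:master}
\end{equation}
which is proved in Appendices~\ref{app:frequent} and~\ref{app:rare}.

\emph{Regularity.} We first show that $\mu$ has a smooth density $p$ on $I$, and that for each $n$ and each compact $U\subset I$,
\begin{equation}
\sup_U|p^{(n)}|=O(\bar\eps).
\label{eq:reg}
\end{equation}
The argument is a positive commutator estimate of the type used at radial points \cite{melrose}.

Take $\chi,\chi_1\in C_c^\infty(I)$, with $0\leqslant\chi_1\leqslant1$ and $\chi_1=1$ near the support of $\chi$. Put $w=\chi_1\mu$. In this step $f$ may be cut off outside $[x_1,x_2]$. By Eq.~(\ref{eq:balance}), $(f\mu)'=\cA\mu$ on $I$ in the sense of distributions. Hence, near the support of $\chi$,
\begin{equation}
(fw)'-\cA w=S:=\int\nu(x-y)[1-\chi_1(y)]\,\mu(dy),
\label{eq:local}
\end{equation}
and all derivatives of $S$ are $O(\eps)$ there.

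Let $\cE(W)=-\int W\cA W$. For a real function $W$ with all derivatives in $L^2$, expanding the quadratic form gives the IMS localization formula \cite{cycon}
\begin{multline*}
-\int\chi^2W\cA W=\cE(\chi W)-D\int\chi'^2W^2\\
-\frac12\iint[\chi(x)-\chi(y)]^2W(x)W(y)\,\nu(x-y)\,dx\,dy.
\end{multline*}
The last two terms are bounded by $C\Theta\|W\|^2$, because $\int\min(z^2,1)\nu(z)dz\leqslant C\Theta$. Integrating the drift term by parts, we obtain
\begin{multline}
\int(\tfrac12f'\chi^2-f\chi\chi')W^2+\cE(\chi W)\\
\leqslant\int\chi^2W\,[(fW)'-\cA W]+C\Theta\|W\|^2.
\label{eq:energy}
\end{multline}

We apply this inequality twice. First take $W=Qw$, where $Q$ is the Fourier multiplier $(1+\kappa^2)^{s/2}e^{-h\kappa^2}$ with $0<h\leqslant1$. We use two standard facts \cite{taylor}, both uniform in $h$. The commutator of $Q$ with a smooth compactly supported function has order $s-1$. The operator $Q$ is smoothing between sets at a positive distance. Now
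\[
(fW)'-\cA W=Q[(fw)'-\cA w]+([f,Q]w)'.
\]
The distribution $(fw)'-\cA w$ is bounded in $H^{-3}$ and equals $S$ near the support of $\chi$. So Eq.~(\ref{eq:energy}) gives $\cE(\chi W)\leqslant C(1+\|w\|_{H^s})^2$. We also have
\[
1+D\kappa^2+\sigma^\alpha|\kappa|^\alpha\geqslant\Theta(1+\kappa^2)^{\alpha_0/2}/C.
\]
Commuting $\chi$ with $Q$ and letting $h\to0$, we get
\[
\|\chi\mu\|_{H^{s+\alpha_0/2}}\leqslant C\Theta^{-1/2}(1+\|\chi_1\mu\|_{H^s}).
\]
Probability measures are bounded in $H^{-1}$. By induction $p$ is smooth, and each of its local Sobolev norms is bounded by a power of $1/\Theta$.

Next take $W=w^{(n)}$. Differentiating Eq.~(\ref{eq:local}) shows that, on the support of $\chi$, the expression $(fW)'-\cA W$ equals $S^{(n)}-nf'W$ plus terms containing $w^{(j)}$ with $j<n$. Choose $\chi=\chi_0e^{\beta V}$. Here $\chi_0\geqslant0$ equals $1$ on a compact interval $U\ni0$, is nondecreasing for $x<0$, and is nonincreasing for $x>0$. Then $f\chi_0'\leqslant0$, and therefore
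\[
(n+\tfrac12)f'\chi^2-f\chi\chi'\geqslant[(n+\tfrac12)f'+\beta f^2]\chi^2\geqslant\chi^2/C.
\]
The last step holds for a large fixed $\beta$, since the only zero of $f$ in $I$ is $0$, where $f'>0$. For any compact interval $U'\subset I$ containing $U$ in its interior, Eq.~(\ref{eq:energy}) now gives
\begin{multline*}
\|p^{(n)}\|_{L^2(U)}\leqslant C\Theta^{1/2}\|p^{(n)}\|_{L^2(U')}\\
+C\eps+C\sum_{j<n}\|p^{(j)}\|_{L^2(U')}.
\end{multline*}
By induction on $n$, the sum is $O(\bar\eps)$. We iterate the inequality along a finite chain of intervals until the powers of $\Theta^{1/2}$ reduce the polynomial bound to $O(\Theta^3)$. Sobolev embedding then yields Eq.~(\ref{eq:reg}).

\section{Averages over the wells\label{app:wells}}

(i) \emph{We have $k=O(\bar\eps)$.} Insert $v\in C_c^\infty(I)$ with $\int v=1$ into Eq.~(\ref{eq:balance}), and use Eqs.~(\ref{eq:Ginf}) and~(\ref{eq:reg}).

(ii) \emph{The mass outside fixed neighborhoods of the minima is $O(\bar\eps)$.} Compact subsets of $I$ are covered by Eq.~(\ref{eq:reg}). Take $v=\chi/f$, where $\chi\geqslant0$ equals $1$ for $x\leqslant x_1-2h$ and vanishes for $x\geqslant x_1-3h/2$. Then
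\[
\mu(x\leqslant x_1-2h)\leqslant C_h\Theta\,\mu(x\leqslant x_1-h)+C_h\eps.
\]
Three iterations give $O(\bar\eps)$. The region to the right of $x_2$ is treated in the same way. In the passage problem, take instead $0\leqslant\chi\in C_c^\infty(0,x_2)$ with $\chi=1$ on $[c/2,c]$. This gives
\[
\mu(x\geqslant c/2)\leqslant Ck+C\Theta\,\mu(x\geqslant0)+C\eps.
\]
The part $\mu(x\geqslant c/2)$ of the middle term is absorbed on the left, and the rest is $O(\bar\eps)$.

(iii) \emph{In the passage problem, $k\geqslant\eps/C$.} Take $0\leqslant v\in C_c^\infty(c,x_2)$ with $\int v=1$. Then $k\geqslant\langle\cG v\rangle$. The function $\cG v$ is nonnegative for $x<c$ and exceeds $\eps/C$ near $x_1$, where most of the mass lies.

(iv) \emph{If $\phi$ is bounded, and smooth near the minima, then}
\begin{equation}
\langle\phi\rangle=\sum_iP_i\phi(x_i)+O(\Theta).
\label{eq:first}
\end{equation}
Let $\chi_{(i)}$ be a cutoff equal to $1$ near $x_i$. By (ii) it suffices to bound the average of $\chi_{(i)}[\phi-\phi(x_i)]$. This function equals $fv$ with $v\in C_c^\infty$. Its average is $O(\Theta)$ by Eqs.~(\ref{eq:balance}) and~(\ref{eq:Ginf}) and by (i).

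(v) \emph{Let $v$ be smooth, with all derivatives bounded and integrable and with $fv$ bounded. In the passage problem let $v=0$ for $x\geqslant c$. Then}
\begin{equation}
\langle fv\rangle=k\int_{x_1}^{x_2}v-\sum_iP_i\,\cG v(x_i)+O(\Theta^2).
\label{eq:second}
\end{equation}
This is Eq.~(\ref{eq:balance}) combined with Eq.~(\ref{eq:first}) for $\phi=\cG v/\Theta$.

(vi) \emph{If $\eps\geqslant\Theta^3$ in the passage problem, then $p=O(\eps)$ on $[2x_1/3,c)$, and Eq.~(\ref{eq:second}) also holds when $v$ drops to zero at $c$ by a jump.} Fix $c'\in(c,x_2)$. The time spent in any set before $\tau_c$ is at most the time spent there before $\tau_{c'}$. Both MFPTs are of order $1/\eps$ by (i) and (iii). So Eq.~(\ref{eq:reg}) for the target $c'$ bounds $p$ up to $c$.

For the second claim it suffices to treat $v$ supported in $[c/2,c]$. Approximate it by smooth functions $v_h$ supported in $[c/2,c)$, with $\|v_h'\|_1$ bounded. By Eq.~(\ref{eq:G1}), the region $x\geqslant0$ contributes $O(\eps\Theta)$ to $\langle\cG v_h\rangle$. By (iv), the region $x<0$ contributes $\cG v_h(x_1)+O(\eps\Theta)$. Now let $h\to0$.

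\section{Frequent jumps\label{app:frequent}}

Here we prove Eq.~(\ref{eq:master}) for $\eps\geqslant\Theta^3$. Put $\hat J_i=\eps g(-x_i)$, so that $\hat J_1=J_1$ and $\hat J_2=-J_2$. Equation~(\ref{eq:balance}) with $v\in C_c^\infty(I)$ states that the flux is constant on $I$:
\begin{equation}
k=fp-Dp'+\eps\,\PV\int g(x-y)\,\mu(dy).
\label{eq:flux}
\end{equation}

Let $U\subset I$ be a compact interval around $0$, and let $\chi_1\in C_c^\infty(I)$ equal $1$ near $U$. On $U$ the last two terms of Eq.~(\ref{eq:flux}) equal
\[
-\cG(\chi_1p)+\eps\langle(1-\chi_1)\,g(x-\cdot)\rangle.
\]
By Eqs.~(\ref{eq:Ginf}), (\ref{eq:reg}) and~(\ref{eq:first}), this is $\eps\sum_iP_ig(x-x_i)+O(\eps\Theta)$ in the norm of $C^2(U)$. We evaluate Eq.~(\ref{eq:flux}) at $x=0$, subtract that value, and divide by $f$, which has a simple zero. This gives
\begin{align}
k&=\sum_iP_i\hat J_i+O(\eps\Theta),\label{eq:k0}\\
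p&=\sum_iP_i\hat J_is_i+O(\eps\Theta)\quad\text{in }C^1(U).\label{eq:p0}
\end{align}

By the definition of $r$, Eq.~(\ref{eq:flux}) at $x=0$ reads exactly
\begin{equation}
k=\sum_iP_i\hat J_i-Dp'(0)+\eps\,\PV\int r\,d\mu.
\label{eq:top}
\end{equation}
Split $r=\chi r+(1-\chi)r$, where $\chi\in C_c^\infty(U)$ equals $1$ near $0$. For any function $e\in C^1(U)$ we have $|\eps\,\mathrm{PV}\!\int\chi re|\leqslant C\Theta\|e\|_{C^1}$. So Eq.~(\ref{eq:p0}) can be inserted into the first part, and into $Dp'(0)$, with error $O(\eps\Theta^2)$.

For the second part, use Eq.~(\ref{eq:second}) with $v=(1-\chi)r/f$. This function is smooth at the minima, because $r$ vanishes there. Its jump at $c$ in the passage problem is allowed by (vi). With Eqs.~(\ref{eq:k0}), (\ref{eq:G}) and~(\ref{eq:s}) we obtain
\begin{multline*}
\langle(1-\chi)r\rangle=\sum_iP_i\Big[\hat J_i\,\PV\int(1-\chi)rs_i\\
-D\,(r/f)'(x_i)\Big]+O(\Theta^2).
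\end{multline*}
Taylor expansion shows that the coefficient~(\ref{eq:a}) equals
\begin{equation}
a_i=-s_i'(0)-\frac{(r/f)'(x_i)}{g(-x_i)}.
\label{eq:aid}
\end{equation}
The first term gives the part of Eq.~(\ref{eq:a}) containing $\omega_b$, and the second gives the part containing $\omega_i$. Collecting terms in Eq.~(\ref{eq:top}), we find
\begin{equation}
k=\sum_iP_i\hat J_i(1+a_iD+b_i\sigma^\alpha)+O(\eps\Theta^2).
\label{eq:kfinal}
\end{equation}

It remains to bound $b_i$. For a smooth compactly supported $\phi$,
\[
\PV\int g\phi=\frac{2\phi'(0)}{2-\alpha}+O(1).
\]
Up to bounded terms, $rs_i$ equals $-g(x)s_i(x)$ near $0$, and it equals $-g(x-x_i)(r/f)/g(-x_i)$ near $x_i$. Elsewhere it is integrable. By Eq.~(\ref{eq:aid}),
\begin{equation}
b_i=\frac{2C_\alpha}{2-\alpha}\,a_i+O(C_\alpha)=a_i+O(2-\alpha),
\label{eq:ba}
\end{equation}
and the same argument applies to $b_c$. Finally, $P_1k_1+P_2k_2\geqslant\eps/C$, while the rates $K_i$ are exponentially small in $1/\Theta$ and hence $O(\eps\Theta^2)$. So Eq.~(\ref{eq:kfinal}) is Eq.~(\ref{eq:master}).

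\section{Rare jumps\label{app:rare}}

Now let $\eps<\Theta^3$. We write $\cG v=\Theta v'+\eps Bv$, where
\begin{align*}
Bv(x)={}&\Big(\frac2{2-\alpha}-\frac1{C_\alpha}\Big)v'(x)\\
&+\int_0^1\frac{v(x+z)-v(x-z)-2zv'(x)}{z^\alpha}\,dz\\
&+\int_1^\infty\frac{v(x+z)-v(x-z)}{z^\alpha}\,dz.
\end{align*}
The first coefficient is bounded as $\alpha\to2$. The numerator in the second line is at most $z\int_{-z}^z|v''(x+t)|dt$ in absolute value. Therefore
\begin{align}
\|Bv\|_\infty&\leqslant C(\|v\|_1+\|v'\|_\infty+\|v''\|_\infty),\nonumber\\
\textstyle\int_U|Bv|&\leqslant C(\|v\|_1+\|v'\|_1+\|v''\|_1),
\label{eq:B}
\end{align}
where $\|v''\|_1$ may be read as the total variation of $v'$.

We use the test function of the classical Gaussian theory, $v=m\,e^{V/\Theta}/Z_b$. For $x\leqslant0$ let $m=Z_1^{-1}\int_{-\infty}^xe^{-V/\Theta}$. For $x>0$ let $m=Z_2^{-1}\int_x^\infty e^{-V/\Theta}$ in the stationary problem. In the passage problem let $m$ be a fixed smooth cutoff that equals $1$ on $[0,c]$ and vanishes for $x\geqslant(c+x_2)/2$. On the support of $\mu$ we then have
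\begin{equation}
fv+\Theta v'=K_1\one_{x<0}-K_2\one_{x>0},
\label{eq:kramers}
\end{equation}
with the last term absent in the passage problem. The derivative $v'$ has an exponentially small jump at $0$. Equation~(\ref{eq:balance}) extends to this case by mollification, since $p$ is bounded near $0$.

Outside any fixed neighborhood of $0$, the functions $v$, $v'$, $v''$ are exponentially small in $1/\Theta$, both uniformly and in $L^1$. On bounded sets this follows from the definition and Eq.~(\ref{eq:kramers}). For $x\to-\infty$, write
\[
v=\frac{K_1}{\Theta}\int_0^\infty e^{-H/\Theta}dt,\qquad H=V(x-t)-V(x).
\]
The assumptions on $V$ give $H\geqslant t|x|^{1+\gamma}$ and $|\partial_x^nH|\leqslant C_nH$, so we may differentiate under the integral. The other tail is the same. Near $0$, the function $m-1$ and its derivatives are exponentially small. Hence $\|v''\|_1=O(1/\Theta)$, and the right side of Eq.~(\ref{eq:balance}) is $k$ up to an exponentially small relative error.

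By Eqs.~(\ref{eq:reg}) and~(\ref{eq:B}), a fixed neighborhood $U$ of $0$ contributes $O(\bar\eps/\Theta)=O(\Theta^2)$ to $\langle Bv\rangle$. For $x\notin U$, the Laplace method applied to the integral in Eq.~(\ref{eq:G}) gives
\begin{gather}
Bv(x)=g(-x)+\Theta\psi(x)+O(\Theta^2),\label{eq:laplace}\\
\psi(x)=\frac{g''(-x)}{2\omega_b}+\frac{V'''(0)\,g'(-x)}{2\omega_b^2}.\nonumber
\end{gather}
Direct evaluation shows that $\psi(x_i)=-g(-x_i)s_i'(0)$. We average $\psi$ by Eq.~(\ref{eq:first}). To average $g(-x)$, we apply (ii) and Eq.~(\ref{eq:second}) to $r/f$, cut off near the minima. Since $k=O(\Theta^3)$, this yields
\[
\langle\one_{x\notin U}\,g(-x)\rangle=\sum_iP_i[g(-x_i)-\Theta(r/f)'(x_i)]+O(\Theta^2).
\]
By Eq.~(\ref{eq:aid}),
\[
\eps\langle Bv\rangle=\sum_iP_i\hat J_i(1+a_i\Theta)+O(\eps\Theta^2).
\]
By Eq.~(\ref{eq:ba}), $a_i\Theta=a_iD+b_i\sigma^\alpha+O(\Theta^3)$. The average of Eq.~(\ref{eq:kramers}) is $P_1K_1-P_2K_2$ in the stationary problem and $K_1[1+O(\Theta^3)]$ in the passage problem. Inserting these expressions into Eq.~(\ref{eq:balance}) proves Eq.~(\ref{eq:master}).

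\section{Mean time to the barrier top\label{app:top}}

Let $\mu$ refer to the passage problem with $c=x_2/2$. Let $\mu_b$ be the analogous probability measure for $\tau_0$. Since $\tau_0\leqslant\tau_c$, (iii) gives
\begin{equation}
T_{w-b}\,\mu_b\leqslant T_{w-w}\,\mu,\qquad\eps T_{w-w}\leqslant C.
\label{eq:dom}
\end{equation}

\emph{The case $\eps<\Theta^3$.} Take $v$ from Appendix~\ref{app:rare}. Let $v_+$ be its product with a smooth step rising from $0$ at $x=\Theta$ to $1$ at $x=2\Theta$, and put $\tilde v=v-v_+$. Because $v=O(\Theta^{-1/2})$ near $0$, we have $\int_{x_1}^y\tilde v=\frac12+O(\Theta^{1/2})$ for all $y\geqslant0$. For $x<0$,
\[
f\tilde v+\cG\tilde v=K_1+\eps F,\qquad F=Bv-\int\frac{v_+(y)\,dy}{(y-x)^\alpha}.
\]
The integral of $|F|$ over $[x_1/2,0]$ is $O(1/\Theta)$. For $x<x_1/2$, the Laplace method gives $F=\frac12|x|^{-\alpha}+O(\Theta^{1/2})$. Equation~(\ref{eq:first}) gives $\langle\min((x-x_1)^2,1)\rangle=O(\Theta)$. Together with Eq.~(\ref{eq:reg}) and the Cauchy--Schwarz inequality, these bounds imply
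\[
\langle\one_{x<0}\,|F-\tfrac12\delta_1^{-\alpha}|\rangle=O(\Theta^{1/2}).
\]
Dynkin's formula at $\tau_0$ and Eq.~(\ref{eq:dom}) now yield
\[
\tfrac12=T_{w-b}\,(K_1+\tfrac12J_1)+O(\Theta^{1/2}),
\]
which is Eq.~(\ref{eq:Twb}).

\emph{The case $\eps\geqslant\Theta^3$.} Let $Y$ be the integral in Eq.~(\ref{eq:M}) taken up to $t=\infty$. Its characteristic function is
\[
\EE e^{i\kappa Y}=\exp\left(-\frac{D\kappa^2}{2\omega_b}-\frac{\sigma^\alpha|\kappa|^\alpha}{\alpha\omega_b}\right).
\]
L\'evy's maximal inequality, $\PP(M>y)\leqslant\PP(|Y|>y)$, gives
\begin{equation}
\EE\min(M^2,1)\leqslant C\int_0^1(1-\EE e^{i\kappa Y})\,d\kappa=O(\Theta).
\label{eq:M2}
\end{equation}
In particular, $\ell=O(\Theta^{1/2})$.

Put $q(x)=\PP(M>-x)$. This is the probability that the process $y(t)$ with the linear force $\omega_by$, started at $x$, ever becomes positive. By symmetry and the zero-one law, $M>0$ almost surely. So $q$ is continuous at $0$ and equals $1$ for $x\geqslant0$. From $x<0$, the probability of a crossing before time $t$ is $O(t)$, again by the maximal inequality. The strong Markov property and the monotonicity of $q$ then give, locally uniformly in $x<0$,
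\[
|q(x)-\EE_xq(y(t))|\leqslant O(t)\sup_{s\leqslant t}\EE_0[1-q(y(s))]=o(t).
\]
Hence $\omega_bxq'+\cA q=0$ for $x<0$ in the sense of distributions.

Let $u=\chi q$, where $\chi$ increases smoothly from $0$ at $x_1/2$ to $1$ at $x_1/4$. For $x<0$,
\[
\cL u=\chi(f-\omega_bx)q'+f\chi'q+[\cA,\chi]q.
\]
Each term is a measure of total variation $O(\Theta)$ on $[3x_1/4,0)$. For the first two this follows from Eq.~(\ref{eq:M2}) and $f-\omega_bx=O(x^2)$. The third equals
\begin{multline*}
q\cA\chi+2D\chi'q'\\
+\int[\chi(x+z)-\chi(x)][q(x+z)-q(x)]\,\nu(z)\,dz,
\end{multline*}
and we use $0\leqslant q\leqslant1$ and $\int|q(x+z)-q(x)|dx=|z|$.

The measure $du$ is a probability measure on $[x_1/2,0]$. By Eq.~(\ref{eq:M2}), its mean is $-\ell+O(\Theta)$ and its second moment is $O(\Theta)$. Therefore, for $x<2x_1/3$,
\[
\cL u=\eps\int\frac{du(y)}{(y-x)^\alpha}=\frac{\eps}{|x|^\alpha}\left[1+\frac{\alpha\ell}{|x|}+O(\Theta)\right].
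\]

Now convolve $u$ with a mollifier supported in $[0,h]$. For $x<0$ this involves only values of $\cL u$ at negative points, and the commutator with the drift is $O(h)$ in $L^1$. By Eq.~(\ref{eq:dom}) and (vi), the measure $T_{w-b}\,\mu_b$ has a uniformly bounded density on $[2x_1/3,0)$. Dynkin's formula at $\tau_0$, followed by the limit $h\to0$, gives
\begin{multline*}
\eps T_{w-b}\int_{x<2x_1/3}\left[1+\frac{\alpha\ell}{|x|}+O(\Theta)\right]\frac{\mu_b(dx)}{|x|^\alpha}\\
=1+O(\Theta).
\end{multline*}
It follows that $\eps T_{w-b}\geqslant1/C$, and hence $\mu_b\leqslant C\mu$ by Eq.~(\ref{eq:dom}). So (i) and (ii) hold for the passage to $0$, and therefore so does Eq.~(\ref{eq:first}). Applying it to the last integral proves Eq.~(\ref{eq:Tell}). Since $K_1$ is negligible and $\ell=O(\Theta^{1/2})$, Eq.~(\ref{eq:Twb}) follows as well.

Finally, let $D=0$. A deterministic time change shows that $M$ has the law of $\sigma(\alpha\omega_b)^{-1/\alpha}\sup_{t\leqslant1}L(t)$. Thus $\PP(M>y)\leqslant C(\sigma/y)^\alpha$. For fixed $\alpha<1$ this gives $\ell=O(\sigma^\alpha)$, and for fixed $\alpha>1$ it gives $\ell=\EE M+O(\sigma^\alpha)$. In the latter case the Kac--Spitzer identity \cite{spitzer} yields
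\[
\EE\sup_{t\leqslant1}L(t)=\int_0^1\frac{\EE\max(L(t),0)}{t}\,dt=\frac\alpha\pi\,\Gamma\Big(1-\frac1\alpha\Big),
\]
which proves Eq.~(\ref{eq:ell}).

\end{document}
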